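# Paired stripe state of weakly interacting Rashba bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Rashba Bose gas at densities $n\sim gk_0^2$, where condensates were proposed to give way to composite fermions. For spin-independent repulsion we determine the ground-state energy exactly in the limit $g\to0$, by proving matching upper and lower bounds. It is attained by two counter-propagating condensates dressed with pairs all around the Rashba ring. At small $n/gk_0^2$ the energy per particle is half its mean-field value, and the $n^{3/2}$ law appears as the first correction. For spin anisotropy $g_2>0$, the plane-wave condensate is optimal above a density of order $g^3k_0^2/g_2^2$ and is not optimal below it.

## I. Introduction

Laser-induced spin-orbit coupling [1] has motivated the study of Bose gases whose kinetic energy is minimal on a whole ring $|k|=k_0$ [2]. Mean-field theory selects a plane-wave or a stripe condensate, depending on the spin anisotropy of the repulsion [3,4]. Both have an energy per particle of order $gn$.

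In two dimensions this picture is expected to fail below $n_0\sim gk_0^2$. Sedrakyan, Kamenev and Glazman (SKG) [5] proposed a first-order transition to a composite fermion state, with energy per particle of order $\sqrt g\,n^{3/2}/k_0$. Later Chern–Simons estimates give $n^2\ln^2 n$ [6,7].

Gopalakrishnan, Lamacraft and Goldbart [8], building on Ref. [9], observed that repeated scattering around the ring suppresses the interaction between opposite momenta. They predicted condensation at two opposite momenta, and an $n^{4/3}$ law at the lowest densities (see also Ref. [10]). Related $T$-matrix theories are developed in Refs. [11,12]. These works compare selected states or sum selected diagrams, and so cannot exclude a better state.

Here we solve the problem at $n\sim n_0$ for weak coupling. The screening mechanism is that of Ref. [8]. What is new is the exact equation of state through the whole crossover, and a proof that no bosonic state lies lower.

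The proof meets two difficulties. First, a finite fraction of the particles leaves the condensates, so one cannot expand around them. Second, the limiting energy functional is not convex, so spatially modulated states must be excluded. For the latter we prove a sharp local-density bound on bosonic pairing.

Section II states the results. Section III constructs the state, and Section IV proves its optimality. Section V discusses the consequences. The estimates on the interaction are in the Appendix.

## II. Rashba bosons at weak coupling

### A. Hamiltonian and condensates

With $\hbar=2m=1$,

$$H=\sum_i(\boldsymbol\sigma_i\cdot p_i-k_0)^2+\sum_{i\ne j}U_a(x_i-x_j)\big(g_0+g_2\sigma_z^{(i)}\sigma_z^{(j)}\big).\tag{1}$$

Here $U_a=a^{-2}U(\cdot/a)$, where $U\ge0$ is smooth, radial, compactly supported and of unit integral. Up to a constant and a spin rotation, this is the model of Ref. [5] with the contact interaction regularized.

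Put $g=g_0$ and $\eta=g_2/g_0\in[0,1]$. Let $e(n)$ be the ground-state energy per area in the thermodynamic limit of Dirichlet boxes. It exists and is convex [13]. We study

$$\mathcal E_g(\nu)=\frac{e(\nu gk_0^2)}{g^3k_0^4},\qquad g\to0,$$

at fixed $\nu$ and $\eta$. The range is such that $k_0a\to0$, no faster than some power of $g$.

From now on lengths are measured in units of $1/gk_0$. The ring then has radius $\Lambda=1/g$, the density is $\nu\Lambda$, and $\mathcal E_g$ is the energy density divided by $\Lambda$. We write $H=T+V$.

A lower-band mode $a_k$ has direction $\theta$, spinor $(1,e^{i\theta})/\sqrt2$, and energy $\rho^2$ with $\rho=|k|-\Lambda$. Two such modes couple to the four spin channels of $V$ with amplitudes

$$\mathbf F=\Big(\tfrac{\sqrt{1+\eta}}2,\ \tfrac{\sqrt{1+\eta}}2e^{i(\theta+\theta')},\ \tfrac{\sqrt{1-\eta}}4(e^{i\theta}+e^{i\theta'}),\ \tfrac{\sqrt{1-\eta}}4(e^{i\theta}+e^{i\theta'})\Big),$$

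$$G=|\mathbf F|^2=\tfrac14\big[3+\eta+(1-\eta)\cos(\theta-\theta')\big]\ge\tfrac12 .\tag{2}$$

In these units the plane wave has energy $\nu^2$, and the mean-field stripe has energy $(1+\eta/2)\nu^2$.

### B. How low can the energy be?

Let $d\omega(t)=\pi^{-1}\sqrt{1-t^2}\,dt$ on $[-1,1]$, so that

$$\xi-\sqrt{\xi^2-D^2}=\int\frac{D^2\,d\omega(t)}{\xi-tD}.\tag{3}$$

Define

$$I(s)=\int\frac{d\omega(t)}{\sqrt{1-ts}},\qquad W(s)=\frac{s^2}{4\pi}\int_0^\pi\cos^2\theta\;I(s\cos\theta)\,d\theta .$$

Both are even power series with positive coefficients. One has $W=s^2/16+O(s^4)$, $I(1)=4\sqrt2/3\pi$ and $W'(1)<\infty$. Put $w(\lambda,\Delta)=-\lambda^{3/2}W(\Delta/\lambda)$ and

$$F(\nu)=\min_{\lambda\ge0}\ \max_{0\le\Delta\le\lambda}\Big[\nu^2+\tfrac12(\nu-\lambda)^2-\tfrac14(\lambda-\Delta)^2+w(\lambda,\Delta)\Big].\tag{4}$$

**Theorem 1.** *For $g_2=0$ and every $\nu>0$, $\lim_{g\to0}\mathcal E_g(\nu)=F(\nu)$. The function $F$ is smooth and strictly convex, $\nu^2/2<F<\nu^2$, and*

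$$F=\tfrac12\nu^2+4\sqrt2\,\nu^{5/2}+O(\nu^3)\quad(\nu\to0),\qquad F=\nu^2-W(1)\nu^{3/2}+O(\nu)\quad(\nu\to\infty).\tag{5}$$

**Theorem 2.** *There are absolute constants $c,C>0$ such that for $0<\eta\le1$:*

1. *$\liminf\mathcal E_g\ge\nu^2/2$ for all $\nu$, and $\limsup\mathcal E_g\le\nu^2/2+C\nu^{5/2}$ for $\nu\le c$;*
2. *$\limsup\mathcal E_g<\nu^2$ for $\nu<c/\eta^2$;*
3. *$\lim\mathcal E_g=\nu^2$ for $\nu\ge2/\eta^2$.*

## III. Paired stripe state

### A. Trial state

Take a quasi-free state with a real coherent amplitude of density $\Lambda R/2$ at each of the momenta $(\pm\Lambda,0)$. Squeeze the lower-band pairs $(k,-k)$ so that

$$\langle a_k^\dagger a_k\rangle=\frac12\Big(\frac{\xi}{E}-1\Big),\qquad \langle a_ka_{-k}\rangle=-e^{-i\theta}\frac{\Delta\cos\theta}{2E},$$

where $\xi=\rho^2+\lambda$, $E=\sqrt{\xi^2-\Delta^2\cos^2\theta}$ and $0<\Delta<\lambda$. We keep only $|\rho|\le K$, and let $K\to\infty$ after $\Lambda\to\infty$.

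By Eq. (3), $w=\int\frac{d\theta\,d\rho}{(2\pi)^2}\,\frac12(E-\xi)$. Hence, in units of $\Lambda$:

- the pair cloud has density $n_d=\partial_\lambda w$;
- its amplitude in each equal-spin channel is opposite in sign to that of the condensates, with magnitude $A=-\partial_\Delta w$;
- its kinetic energy is $\tau=w-\lambda n_d+\Delta A$.

With $\nu=R+n_d$, Wick's theorem and Eq. (2) give the energy

$$\tau+\tfrac12R^2+\tfrac{3+\eta}2(\nu^2-R^2)+\tfrac{1+\eta}2(R-A)^2.\tag{6}$$

The second term comes from collisions within each condensate. The third collects the direct and exchange terms involving the cloud. The last is the Cooper channel, in which the cloud screens the two condensates from each other.

Cutting this periodic state off smoothly in large boxes, and using the convexity of $e$, shows that (6) bounds $\limsup\mathcal E_g$.

### B. Self-consistency

The bracket in Eq. (4) is strictly concave in $\Delta$. Its maximum is at $A=(\lambda-\Delta)/2$. With $s=\Delta/\lambda$, this condition and stationarity in $\lambda$ read

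$$\sqrt\lambda=\frac{2W'(s)}{1-s},\qquad \nu=\frac{1+s}2\lambda+\sqrt\lambda\,\big[sW'(s)-\tfrac32W(s)\big].\tag{7}$$

Both expressions increase from $0$ to $\infty$ as $s$ runs through $(0,1)$. The saddle point is therefore unique. The derivative

$$F'(\nu)=3\nu-\lambda=\tfrac12(1+3s)\lambda+3\sqrt\lambda\,\big[sW'-\tfrac32W\big]$$

also increases with $s$, so $F$ is smooth and strictly convex.

For small $\lambda$, the maximum of $w-(\lambda-\Delta)^2/4$ is $-\lambda^2/4+\lambda^{5/2}+O(\lambda^3)$. For large $\lambda$ it is $-W(1)\lambda^{3/2}+O(\lambda)$. This gives Eq. (5). The maximum always exceeds $-\lambda^2/4$, which gives $F>\nu^2/2$. Choosing $\lambda=\nu$ and using $W\ge s^2/16$ gives

$$F\le\nu^2-\frac{\nu^2}{4+16\sqrt\nu}.\tag{8}$$

At the saddle point $R=(\lambda+\Delta)/2$, and the energy (6) becomes

$$\limsup\mathcal E_g\le F(\nu)+\tfrac\eta2(\nu^2-R^2+\Delta^2).\tag{9}$$

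This is the upper bound in Theorem 1.

As $\nu\to0$, both $n_d$ and $\Delta$ are $O(\nu^{3/2})$, which gives the upper bound in Theorem 2(1). Since $\Delta\le R$, Eqs. (8) and (9) prove Theorem 2(2) for $\eta\le1/4$ and $\nu<(16\eta)^{-2}$. For $\eta>1/4$ it follows from part (1) after decreasing $c$. The plane wave supplies the upper bound in part (3).

## IV. Optimality of the state

### A. Reduction to a torus

Take a partition of unity $\sum_b\chi_b^2=1$ subordinate to squares of side $L-1$, with overlaps of width $\sqrt L$. Multiply the wavefunction by $\prod_i\chi_{b_i}(x_i)$ for every assignment of particles to squares.

The localization formula increases the kinetic energy by $\sum_b|\nabla\chi_b|^2\lesssim1/L$ per particle. Dropping the interactions between different squares lowers the energy. Each square is then embedded in a torus $\mathbb T$ of side $L$.

Let $E_N$ be the ground-state energy on $\mathbb T$. The ratio $E_N/N$ is nondecreasing, as one sees by averaging over subsets of particles. Below we prove, for $N/\Lambda L^2\to\bar\nu$, a bound

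$$\liminf E_N/\Lambda\ge\mathbb E\int_{\mathbb T}\tilde F(\nu(x))\,dx,\qquad \int_{\mathbb T}\nu(x)\,dx=\bar\nu L^2,\tag{10}$$

where $\nu(x)$ is a random density, $\tilde F\ge\nu^2/2$ and $\tilde F(0)=0$.

Suppose that the line $\mu\nu-p$ lies below $\tilde F$. Then $E_N-\mu N\ge-\Lambda L^2(p+o(1))$ uniformly in $N$, with large $N$ covered by the monotonicity. Summing over squares and letting $L\to\infty$ gives $\liminf\mathcal E_g(\nu)\ge\mu\nu-p$.

### B. A local bound on pairing

Let $S$ be a finite set of modes, disjoint from $-S$. For $0\le\chi_k=\chi_{-k}\le1$ define

$$\psi_\pm(x)=\frac1L\sum_{k\in\pm S}\chi_ka_ke^{ikx},\qquad \mathcal G(c)=\frac1{L^2}\sum_{k\in S}\frac1{\rho_k^2+c}.$$

**Lemma 3.** *Let $\lambda_\pm(x)>0$ and $\Delta(x)\in\mathbb C$ be continuous, with $s(x)=|\Delta|/\sqrt{\lambda_+\lambda_-}<1$. Then*

$$\sum_{k\in S\cup-S}\chi_k^2\rho_k^2a_k^\dagger a_k+\int\Big[\sum_\pm\lambda_\pm\psi_\pm^\dagger\psi_\pm+(\Delta\psi_+\psi_-+{\rm h.c.})\Big]dx\ \ge\ -\iint\frac{2|\Delta|^2\,d\omega(t)\,dx}{\sum_\pm\mathcal G\big(\lambda_\pm(1-ts)\big)^{-1}}.\tag{11}$$

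The argument was suggested by the description of the Bures distance through measurements [14].

*Proof.* We may take $\chi=1$. The general case follows on replacing $a_k$ by $\chi_ka_k+(1-\chi_k^2)^{1/2}d_k$, with auxiliary modes $d_k$ in their vacuum.

The operator is a positive-definite quadratic Hamiltonian conserving $N_+-N_-$. Its ground state is therefore a product of two-mode squeezed vacua, with orthonormal orbitals $u_l$, $v_l$ and squeezing parameters $z_l\ge0$.

Put $y_l(t)=\tanh2z_l/(1-t\tanh2z_l)$. Differentiating Eq. (3) in $\xi$ and in $D$ gives

$$2\sinh^2z_l=\int y_l^2\,d\omega,\qquad \sinh2z_l=2\int y_l\,d\omega+\delta_l,\qquad \delta_l=\int ty_l^2\,d\omega\ge0 .$$

Define $K_t(x,x')=\sum_ly_l(t)u_l(x)v_l(x')$. Then

$$\langle\psi_+^\dagger\psi_+\rangle(x)=\tfrac12\int\|K_t(x,\cdot)\|^2d\omega .$$

The kinetic energy of the *opposite* species is $\frac12\iint\langle K_t(x,\cdot),\rho^2K_t(x,\cdot)\rangle\,d\omega\,dx$. The same identities hold with the species exchanged. Also

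$$2\langle\psi_+\psi_-\rangle(x)=2\int K_t(x,x)\,d\omega+\sum_l\delta_lu_l(x)v_l(x),$$

and

$$\Big|\Delta\sum_l\delta_lu_lv_l\Big|\le\frac s2\sum_l\delta_l\big(\lambda_+|u_l|^2+\lambda_-|v_l|^2\big).$$

Writing $c_\pm=\lambda_\pm(1-ts)$, the energy is thus at least the integral over $x$ and $t$ of

$$\tfrac12\langle K_t(x,\cdot),(\rho^2+c_+)K_t(x,\cdot)\rangle+\tfrac12\langle K_t(\cdot,x),(\rho^2+c_-)K_t(\cdot,x)\rangle-2|\Delta||K_t(x,x)| .$$

At fixed $x$ and $t$, the $c_\pm$ are constants. By Cauchy–Schwarz, each scalar product is at least $|K_t(x,x)|^2/\mathcal G(c_\pm)$. Minimizing over $|K_t(x,x)|$ proves (11). ∎

Let $S$ be a sector of angle $\varphi$ with $|\rho|\le K$. Poisson summation and stationary phase, applied to a smooth majorant, give

$$\mathcal G(c)\le(1+o(1))\,\frac{\Lambda\varphi}{4\pi\sqrt c}.$$

For $\lambda_+=\lambda_-$, the right side of (11) then gives the local-density energy, with no gradient correction.

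### C. Macroscopic fields

Take states $\Psi$ on $\mathbb T$ with $N/\Lambda L^2\to\bar\nu$ and energy $O(\Lambda)$. Consider the observables

$$\frac1\Lambda\sum\chi(\theta_k)a_k^\dagger a_{k+P},\qquad \frac1\Lambda\sum\chi(\theta_k)a_ka_{P-k},\qquad \frac1\Lambda\sum\rho_k^2a_k^\dagger a_k .$$

All momenta are restricted to $|\rho|\le K$, with $K$ a power of 2, and $\chi$ runs over a countable dense set of smooth functions. We also include the cutoff operators $\Theta$ of the Appendix.

For $N=O(\Lambda)$ these observables are bounded and their commutators are $O(1/\Lambda)$. As usual in mean-field limits [15], their joint moments converge along a subsequence to those of commuting bounded random variables. An operator inequality $X\ge0$ among them holds almost surely in the limit, because $\langle q^\dagger Xq\rangle\ge0$ for every polynomial $q$.

We obtain a density $N^K(dx\,d\theta)\ge0$, a pair amplitude $B^K(dx\,d\theta)$ and a kinetic energy $\mathcal T^K$. Lemma 3 shows that $B^K$ is a measure whose total variation is bounded uniformly in $K$.

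Now let $K\to\infty$. We have $\mathcal T^K\uparrow\mathcal T$, with $\mathbb E\mathcal T\le\liminf\langle T\rangle/\Lambda$. The mass beyond $K$ is at most $\mathcal T/K^2$, so Cauchy–Schwarz gives a limit $N$ with

$$\|N-N^K\|_{\rm TV}\le2(\bar\nu L^2\mathcal T)^{1/2}/K.\tag{12}$$

The Fourier coefficients of $B^K$ converge in probability (Appendix, part 3), which defines $B$.

For $0\le\theta<\pi$ we combine opposite directions:

$$r=N(\theta)+N(\theta+\pi),\qquad c=N(\theta)-N(\theta+\pi),\qquad b=B(\theta)+B(\theta+\pi),$$

and set $Y=(c,e^{i\theta}b)\in\mathbb R\times\mathbb C=\mathbb R^3$.

Apply Lemma 3 to a fine partition $\sum\chi_\sigma^2=1$ of the directions, with small overlaps. For continuous $\lambda(x,\theta)$ and $\mathbf f=(f_c,f_p)$ with $|\mathbf f|\le\lambda$, this gives

$$\mathcal T+\int(\lambda\,dr+\mathbf f\cdot dY)\ge-\int dx\int_0^\pi\frac{d\theta}{2\pi}\,Q,\qquad Q=\frac{|f_p|^2I(s)}{\sqrt{\lambda+f_c}+\sqrt{\lambda-f_c}},\tag{13}$$

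where $s=|f_p|/\sqrt{\lambda^2-f_c^2}$. By approximation, (13) holds for all bounded Borel multipliers. We shall use two bounds on $Q$:

$$Q\le\frac{|\mathbf f|^2I(|\mathbf f|/\lambda)}{2\sqrt\lambda},\qquad Q\le\frac{I(1)|f_p|^2}{\sqrt{2\lambda}}.\tag{14}$$

The first follows from $s\le|\mathbf f|/\lambda$ and $Q\le\frac12s^2I(s)(\lambda^2-f_c^2)^{3/4}$. The second is immediate.

Choosing $\mathbf f$ antiparallel to $Y$, with $|\mathbf f|=\lambda$, has two consequences.

- Letting $\lambda\to\infty$ on a Lebesgue-null set shows that $|Y|\le r$ on that set.
- Taking $\lambda=\lambda(x)$ shows that the $x$-marginal of $|Y|$ exceeds that of $r$ by at most a function $\zeta$ with $\int\zeta^3dx\lesssim\mathcal T$.

**Proposition 4.** *The $x$-marginal of $r$ is a function $\nu(x)$ with $\mathbb E\int\nu^2dx<\infty$. At each $x$, let $(r_l,c_l,b_l)$ be the atoms of $(r,c,b)$ in $\theta$. Let*

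$$Z=\int(\cos\theta,\sin\theta)\otimes dY=(Z^c,Z^p),\qquad |Z|_\eta^2=(1-\eta)|Z^c|^2+(1+\eta)|Z^p|^2 .$$

*Then $\liminf\langle V\rangle/\Lambda\ge\mathbb E\int\mathcal V\,dx$, where*

$$\begin{aligned}\mathcal V&=2\iint_{\theta'\ne\theta,\,\theta+\pi}G\,dN\,dN+\sum_l\big(r_l^2-\tfrac12|b_l|^2\big)+\tfrac{1+\eta}2|Z^p|^2\\&=\tfrac{3+\eta}2\nu^2+\tfrac12|Z|_\eta^2-\tfrac12\sum_l\big[(1+\eta)r_l^2+(1-\eta)c_l^2+|b_l|^2\big].\end{aligned}\tag{15}$$

The proof is in the Appendix. The second line follows from the first by Eq. (2). Since $2G\ge1$ and $|b_l|\le r_l$, the first line gives $\mathcal V\ge\nu^2/2$. By Section IV A this proves the lower bound in Theorem 2(1).

### D. Minimization

We call the atoms *beams* and the remainder the *cloud*. Put $R=\sum_l r_l$, and split $Z=Z_b+Z_d$ into beam and cloud parts. Since $c_l^2+|b_l|^2\le r_l^2$,

$$(1-\eta)\Big(|Z_b^c|^2-\sum c_l^2\Big)+\Big(|Z_b^p|^2-\sum|b_l|^2\Big)\ge-\sum_{l\ne l'}r_lr_{l'} .$$

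Therefore

$$\mathcal V\ge\tfrac{3+\eta}2\nu^2-\tfrac{1+\eta}2R^2+\tfrac\eta2|Z_b^p|^2+\langle Z_b,Z_d\rangle_\eta+\tfrac12|Z_d|_\eta^2 .\tag{16}$$

Below, the multipliers in (13) are set to zero on the beams, which form a Lebesgue-null set. They are square integrable in $x$, so they are admissible by truncation.

*Proof of Theorem 1.* Let $\eta=0$, and let $A$ be the operator norm of $Z_d$. Choose unit vectors $\mathbf e\in\mathbb R^2$ and $\mathbf n\in\mathbb R^3$ with $\mathbf e\cdot Z_d\mathbf n=A$. By (16),

$$\mathcal V\ge\tfrac32\nu^2-\tfrac12R^2-RA+\tfrac12A^2.$$

On the cloud take $\lambda=R+A$, and let $\Delta$ be the maximizer in (4) for this $\lambda$. Put $\mathbf f=-\Delta\,[\mathbf e\cdot(\cos\theta,\sin\theta)]\,\mathbf n$. Equations (13) and (14) give

$$\mathcal T\ge\int\big[-\lambda(\nu-R)+\Delta A+w(\lambda,\Delta)\big]dx .$$

Adding the two bounds,

$$\mathcal T+\int\mathcal V\,dx\ge\int\Big[\nu^2+\tfrac12(\nu-\lambda)^2+A^2-(\lambda-\Delta)A+w\Big]dx\ge\int F(\nu(x))\,dx .$$

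The last step uses $A^2-(\lambda-\Delta)A\ge-(\lambda-\Delta)^2/4$. This is (10) with $\tilde F=F$. Since $F$ is convex, its tangent lines complete the proof. ∎

*Proof of Theorem 2(3).* Where $\nu(x)<\eta^{-2}$, use zero multipliers and $\mathcal V\ge\nu^2/2$. Elsewhere take $\lambda=(1+\eta)(\nu+R)/2$, and define $\mathbf f$ by $\int\mathbf f\cdot dY_{\rm cloud}=\langle Z_b,Z_d\rangle_\eta$, that is,

$$\mathbf f={\rm diag}(1-\eta,1+\eta,1+\eta)\,Z_b^{\mathsf T}(\cos\theta,\sin\theta).$$

Then $|\mathbf f|\le(1+\eta)R\le\lambda$, and $\int_0^\pi|f_p|^2d\theta=\frac\pi2(1+\eta)^2|Z_b^p|^2$. By (13), (14) and (16), the local energy is at least

$$\nu^2+\Big[\frac\eta2-\frac{(1+\eta)^{3/2}I(1)}{4\sqrt\nu}\Big]|Z_b^p|^2\ge\nu^2,$$

because $2^{3/2}I(1)=16/3\pi<2$.

Thus (10) holds with $\tilde F=\nu^2$ for $\nu\ge\eta^{-2}$ and $\tilde F=\nu^2/2$ otherwise. The tangent to $\nu^2$ at any point $\nu\ge2\eta^{-2}$ lies below $\tilde F$. ∎

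## V. Discussion of the results

### A. Phase diagram

Restoring units, the energy per particle for $g_2=0$ is, at small $\nu$,

$$\frac en\simeq\frac{gn}{4m}\Big[1+8\sqrt2\,\Big(\frac n{gk_0^2}\Big)^{1/2}+\dots\Big].$$

SKG thus identified the right density scale, and both mean-field condensates do lose there. However, their estimate corresponds to $\mathcal E\propto\nu^{5/2}$. At small $\nu$ this violates the bound $\nu^2/2$, so it cannot be the energy of a bosonic state in this limit. The $n^2\ln^2n$ estimate, on the other hand, lies above the exact energy at fixed $\nu$ by a factor of order $\ln^2g$.

For $g_2=0$ the limiting equation of state is smooth, and there is no density jump at $n\sim n_0$. The paired stripe has lower energy than the plane wave at every $\nu$. This differs from the selection of the plane wave by fluctuations in three dimensions at much higher density [16].

For $g_2>0$ the energy departs from its plane-wave value at a density of order $g_0^3k_0^2/g_2^2$. This scale is far above $n_0$ when the anisotropy is small.

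### B. Gas in a trap

For $g_2=0$ the chemical potential is $g^2k_0^2F'(\nu)/2m$, with $F'=3\nu-\lambda$ given by Eq. (7). The ratio $F'/\nu$ goes from $1$ at small $\nu$ to $2$ at large $\nu$. Within the Thomas–Fermi approximation, the radius of a harmonically trapped cloud therefore scales as $N^{1/4}$ in both limits. In the dilute limit it is smaller than the mean-field radius by the factor $2^{-1/4}$.

### C. Conclusions

At weak coupling and $n\sim gk_0^2$, the ground-state energy of the isotropically interacting Rashba gas is given by Eq. (4), and a paired stripe attains it.

The theorems concern the energy and do not assert long-range order. They do not cover $g_2<0$, or the limit $n\to0$ at fixed $g$, where an $n^{4/3}$ law is expected [8,10]. For $g_2>0$ we have located the transition only up to a constant factor, and we have not determined its order.

## Appendix: Proof of Proposition 4

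The limits are taken in the order $\Lambda\to\infty$, $K\to\infty$, $P_*\to\infty$, $\chi_\sigma\to$ indicator functions, $K_0\to\infty$. Constants may depend on $L$ and on the energy bound. In parts 1–3 they may also depend on $K_0$ and $\chi_\sigma$.

### 1. Shells and a pair estimate

For upper-band modes put $\rho=|k|+\Lambda$. Fix a large power of 2, called $K_0$, and let $s_j=2^jK_0$. Shell $0$ is the set $|\rho|\le K_0$, and shell $j\ge1$ is the set $s_j/2<|\rho|\le s_j$. With $N_j$ the number of particles in shell $j$, define

$$\mathcal S=\Lambda^{-1}\sum_{j\ge1}s_jN_j,\qquad \Theta=\min\{1,(2-\mathcal S)_+\}.$$

Then $\langle1-\Theta^2\rangle\le\langle\mathcal S\rangle\le2\langle T\rangle/\Lambda K_0$. Also $\langle N_i\rangle\lesssim\Lambda/s_i^2$, and $N_j\lesssim\Lambda/s_j$ on the range of $\Theta$.

For a pair field $A(x)=L^{-2}\sum v(k,k')a_ka_{k'}e^{i(k+k')x}$, write

$$\|v\|_\Theta^2=\|A\|_\Theta^2=\Lambda^{-2}\int\|\Theta A(x)\Psi\|^2dx .$$

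Different total momenta $P=k+k'$ contribute additively.

**Lemma 5.** *Suppose that $|v|\le\varepsilon$, and that $v$ is supported where $k$ is in shell $i$, $k'$ is in shell $j\le i$, and $|P|\le p$, with $1\le p\lesssim\Lambda$. Suppose that at most $D$ pairs in the support share the same $P$. Then*

$$\|v\|_\Theta^2\lesssim\varepsilon^2s_i^{-2}\big[D/\Lambda+\min(D/s_j,\,p)\big].\tag{A1}$$

*Proof.* Let $A_P=\sum_{k+k'=P}v\,a_ka_{k'}$. Take vectors $\phi_P$ in the range of $\Theta$ with $\sum\|\phi_P\|^2=1$, and put $\Xi_k=\sum_{k'}\bar v(k,k')a_{k'}^\dagger\phi_{k+k'}$. Then

$$\Big|\sum_P\langle\phi_P,A_P\Psi\rangle\Big|^2=\Big|\sum_k\langle\Xi_k,a_k\Psi\rangle\Big|^2\le\langle N_i\rangle\sum_k\|\Xi_k\|^2 .$$

Normal ordering, followed by $2xy\le x^2+y^2$, gives

$$\sum_k\|\Xi_k\|^2\le\varepsilon^2D+\sum_{k,k',l}|v(k,k')v(k,l)|\,\|a_l\phi_{k+k'}\|^2 .$$

Fix $P=k+k'$ and $l$. The number of admissible $k$ is at most $D$. It is also at most the number of $k'$ in shell $j$ within distance $2p$ of $l$, which is $\lesssim ps_j$. Finally, $\sum_{P,l}\|a_l\phi_P\|^2\lesssim\Lambda/s_j$. ∎

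One can always take $D\lesssim s_j(\Lambda+s_j)$, the size of shell $j$.

### 2. Scattering channels

Jensen's inequality in the relative coordinate gives $\langle V\rangle/\Lambda\ge\|\mathbf v\|_\Theta^2$, summed over the four spin channels. On the lower band $\mathbf v=\hat U\mathbf F$, where $\hat U$ is the Fourier transform of the rescaled potential at the relative momentum $(k-k')/2$.

We have $\hat U\to1$ uniformly for momenta $O(\Lambda)$. Moreover $\hat U$ decays rapidly beyond a power of $\Lambda$, so only $O(\ln\Lambda)$ shells matter.

We use a sector decomposition of the kind introduced by Fefferman [17]. Divide the circle into opposite pairs of arcs $\pm\sigma$ of angle $\varphi=\pi/K_0^2$. Choose the endpoints so that they almost surely carry no mass of $N$ or $|B|$. Take smooth functions $0\le\chi_\sigma\le1$ supported inside the arcs, with $\chi_{-\sigma}(\theta)=\chi_\sigma(\theta+\pi)$.

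Let $\psi_\sigma$ be the corresponding lower-band field, restricted to $|\rho|\le\Lambda/2$. Let $\chi_{\sigma\sigma'}(\theta,\theta')$ be the symmetric symbol of $2\psi_\sigma\psi_{\sigma'}$, or of $\psi_\sigma^2$ if $\sigma=\sigma'$. These symbols are at most 1 and have disjoint supports.

For two momenta on the ring, a total momentum $P\ne0$ determines

$$\{\theta,\theta'\}=\arg P\pm\arccos(|P|/2\Lambda).$$

Hence $\mathbf m_{\sigma\sigma'}=\chi_{\sigma\sigma'}\mathbf F^*/(G\hat U)$, evaluated on the ring, is a function of $P$. Extend it to $2\Lambda<|P|\le3\Lambda$ as a radial constant. It is bounded, and $|\nabla\mathbf m|\lesssim1/|P|$. There is no singularity at $|P|=2\Lambda$, because $\mathbf m$ is smooth and even in the arccosine.

By Cauchy–Schwarz, the range $P_*<|P|\le3\Lambda$ contributes to $\|\mathbf v\|_\Theta^2$ at least

$$(1-o(1))\sum_{\{\sigma,\sigma'\}}G_{\sigma\sigma'}\,\|\mathbf m_{\sigma\sigma'}\cdot\mathbf v\|_\Theta^2 ,$$

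where the norms are restricted to that range and $G_{\sigma\sigma'}$ is the minimum of $G$ on the two arcs.

Projecting both momenta radially onto the ring moves $P$ by at most $|\rho|+|\rho'|$. On shells $j\le i$, therefore,

$$|\mathbf m_{\sigma\sigma'}\cdot\mathbf v-\chi_{\sigma\sigma'}|\lesssim\min(1,\,s_i/|P|).$$

If $|\rho|>\Lambda/2$, this is simply boundedness. For dyadic $|P|\sim p$, Lemma 5 bounds the squared norm of this difference by $C/\max(p,s_i)+C/\Lambda$. Summing the square roots over $i$, $j$ and $p>P_*$ gives $O(P_*^{-1/3})+o(1)$.

For parallel arcs $G\ge1-\varphi^2$, and for opposite arcs $G\ge\frac12$. Put $\Phi_\sigma=(\psi_\sigma,\psi_{-\sigma})$, and let the subscript $<$ denote restriction to $|P|\le P_*$. We obtain

$$\begin{aligned}\frac{\langle V\rangle}\Lambda\ge{}&\|\mathbf v_<\|_\Theta^2+\sum_{\{\sigma,\sigma'\}:\ \sigma'\ne\pm\sigma}4G_{\sigma\sigma'}\|\psi_\sigma\psi_{\sigma'}\|_\Theta^2\\&+(1-\varphi^2)\sum_{\{\pm\sigma\}}\Big[\|\Phi_\sigma\otimes\Phi_\sigma\|_\Theta^2-\tfrac12\|(2\psi_\sigma\psi_{-\sigma})_<\|_\Theta^2\Big]-O(P_*^{-1/3})-o(1).\end{aligned}\tag{A2}$$

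Alternatively we may discard the first term and the pairs of opposite arcs. The bracket is then replaced by $\|\psi_\sigma^2\|_\Theta^2+\|\psi_{-\sigma}^2\|_\Theta^2$.

### 3. Cooper and transversal terms

Consider any bounded symbol with $|P|\le P_*$. By Lemma 5, a block with $s_i>K\ge P_*$ has squared norm $\lesssim1/s_i+1/\Lambda$. Restricting both momenta to $|\rho|\le K$ therefore changes the norm by $O(K^{-1/3})+o(1)$. Since $\Theta\to1$ in probability as $K_0\to\infty$, this also proves the convergence of $B^K$ used in Section IV C.

After this restriction, the two terms marked $<$ in (A2) are polynomials in the macroscopic observables. Their limits are

$$\tfrac{1+\eta}2\,\mathbb E\Big[\Theta^2\!\int|Z^p_<|^2dx\Big]\qquad\text{and}\qquad\mathbb E\Big[\Theta^2\!\int|b_{\sigma,<}|^2dx\Big],\qquad b_\sigma=\int\chi_\sigma^2\,db .$$

Now let $\sigma'\ne\pm\sigma$. The Jacobian of the map $k\mapsto(|k|,|P-k|)$ is bounded below on the supports, so $D\lesssim s_is_j$. Lemma 5 again allows the restriction to $|\rho|\le K$, with error $O(K^{-1/3})$.

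After the restriction, $\int\|\psi_\sigma\psi_{\sigma'}\Psi\|^2dx$ is the expectation of the integrated product of the two densities. The Fourier support of each density lies within $2K$ of the cone of tangent directions of its arc. The two cones meet only at the origin, so only boundedly many Fourier modes contribute. This term is thus also a polynomial in the macroscopic observables.

Each shell component of these fields shifts $\mathcal S$ by $O(1/\Lambda)$, so moving $\Theta$ through them costs $o(1)$. Smooth the limiting densities with the heat kernel and apply Fatou's lemma, first as the smoothing is removed and then as $K\to\infty$, using (12). The resulting lower bound is

$$\mathbb E\Big[\Theta^2\int N_\sigma N_{\sigma'}\,dx\Big],$$

where $N_\sigma(x)$ is the absolutely continuous part of $\int\chi_\sigma^2\,dN$.

### 4. Collinear terms

Let $\Phi$ stand for $\Phi_\sigma$ or for $\psi_\sigma$, and decompose it into shells, $\Phi=\sum_j\Phi_j$. At fixed $x$, the operators $n_j=\Phi_j^\dagger\Phi_j$ commute with one another and with $\Theta$. The field $\Phi_j$ lowers $n_j$ by the density of modes $\kappa_j\lesssim\varphi\Lambda s_j$.

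Put $M=K_0^{1/2}$ and $X_j=2^jM\Lambda$, so that $X_j\ge\kappa_j$. Define

$$\Omega=\Big(1+\sum_jn_j/X_j\Big)^{-1}\le1 .$$

Then $\Phi_j^\dagger\Omega\Phi_j\le X_j$. For $j\le i$ and $i\ge1$ it follows that

$$\int\|\Omega^{1/2}\Phi_j\otimes\Phi_i\Psi\|^2dx\le4X_jT_\sigma/s_i^2,$$

where $T_\sigma$ is the kinetic energy in the arcs concerned. By the triangle inequality, replacing $\Omega^{1/2}\Phi\otimes\Phi$ by $\Omega^{1/2}\Phi_0\otimes\Phi_0$ produces an error of squared norm $\lesssim MT_\sigma/\Lambda K_0^2$.

Let $\Gamma(t)=t^2/(1+t/M)$. The remaining operator satisfies

$$\begin{aligned}\Lambda^{-2}(\Phi_0\otimes\Phi_0)^\dagger\Omega(\Phi_0\otimes\Phi_0)&\ge\frac{\Lambda^{-2}n_0(n_0-\kappa_0)}{1+\sum_jn_j/X_j}\\&\ge\Gamma(n_0/\Lambda)-\frac{\kappa_0n_0}{\Lambda^2}-M^2\sum_{j\ge1}\frac{n_j}{X_j}.\end{aligned}$$

After integration over $x$ and summation over $\sigma$, the last two terms have expectation $O(\varphi K_0+M/K_0^2)=O(1/K_0)$.

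The function $\Gamma(t)=Mt-M^2+M^3/(M+t)$ is operator convex. Hence $\int\Gamma(n_0/\Lambda)\,dx$ can only decrease when $n_0$ is smoothed with the heat kernel. The smoothed density is a norm-convergent sum of macroscopic observables, and $\Theta$ commutes with $\Phi_0$. We may therefore pass to the limit $\Lambda\to\infty$.

Since $0\le\Gamma'\le M$, Eq. (12) removes the cutoff $K_0$ from the limiting density at a total cost $O(M/K_0)$. Finally we remove the smoothing, using that $Mt-\Gamma(t)$ is bounded. The result is

$$\liminf\sum_\sigma\|\Phi\otimes\Phi\|_\Theta^2\ge(1-K_0^{-1/2})\,\mathbb E\,\Theta^2\sum_\sigma\Big[\int\Gamma(r_\sigma)\,dx+M\,r_\sigma^{\rm sing}(\mathbb T)\Big]-CK_0^{-1/2}.\tag{A3}$$

Here $r_\sigma$ and $r_\sigma^{\rm sing}$ are the absolutely continuous and singular parts of the limiting density of $\Phi$. The constant $C$ does not depend on the sectors.

### 5. Removal of the cutoffs

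First use the alternative form of (A2), with $\Phi=\psi_\sigma$. Let $P_*\to\infty$, and let the $\chi_\sigma$ increase to indicator functions. Since $2N_\sigma N_{-\sigma}\le N_\sigma^2+N_{-\sigma}^2$, the absolutely continuous terms sum to at least a constant times $\nu^2/(1+\nu/M)$.

As $K_0\to\infty$, we have $M\to\infty$ and $\Theta\to1$ in probability. The singular part therefore vanishes, and Fatou's lemma gives $\mathbb E\int\nu^2dx<\infty$. By the bound on $\zeta$ in Section IV C, the $x$-marginal of $|Y|$ is square integrable in the same sense.

Now use (A2) itself. After $P_*\to\infty$, every term is dominated by a constant times $(\nu+\zeta)^2$, which is integrable. Let the $\chi_\sigma$ increase to indicator functions, and then let $K_0\to\infty$. Pairs of directions that share an arc, up to sign, shrink to exactly collinear pairs. Hence

$$\sum_\sigma\Gamma(r_\sigma)\to\sum_lr_l^2,\qquad\sum_\sigma|b_\sigma|^2\to\sum_l|b_l|^2,$$

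and the transversal sum tends to the double integral in (15). Dominated convergence gives the first line of (15). ∎
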